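\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Acal}{{\cal A}}
\newcommand{\Fcal}{{\cal F}}
\newcommand{\Hcal}{{\cal H}}
\newcommand{\Pcal}{{\cal P}}
\newcommand{\Zcal}{{\cal Z}}
\newcommand{\Lb}{\bar L}
\newcommand{\ve}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Inhomogeneous and knotted Yang--Mills fields\\
on four-dimensional de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct infinite-dimensional families of smooth, irreducible and spatially
inhomogeneous solutions of pure SU($N$) Yang--Mills theory on de Sitter space dS$_4$.
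They have finite energy and zero action, they move rigidly along the Hopf fibers of~$S^3$,
and they are given by convergent series in $N{-}1$ free holomorphic functions of two
variables. For SU(2), the gauge-invariant square of the field can be prescribed exactly:
every nonzero function holomorphic near the closed unit ball of~$\C^2$ occurs after
multiplication by any sufficiently small positive constant, whereas the zero function
occurs only for the vacuum. This is a non-Abelian counterpart of Bateman's construction of
electromagnetic knots. As a consequence, every knot or link is realized, at every energy
and for all time, by gauge-invariant magnetic lines of an SU(2) solution which is
non-Abelian at each point.
\end{abstract}

\section{Introduction and summary}

\noindent
Pure Yang--Mills theory is conformally invariant in four dimensions, and dS$_4$ is
conformal to a finite piece of the cylinder $\R\times S^3$. Ivanova, Lechtenfeld and
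Popov~\cite{ILP} used this to obtain smooth SU(2) solutions on dS$_4$ with finite energy
and action. Their fields are spatially homogeneous and form the two-parameter family of
motions in a double well. In Minkowski space they correspond to the solutions
of~\cite{DFF}. Later work has enlarged the homogeneous ansatz~\cite{ILP2}, and further
homogeneous solutions come from the plane-wave matrix model~\cite{Bak,BDL}. All these
families are finite-dimensional. The Cauchy problem is globally solvable~\cite{CS}, so
inhomogeneous solutions exist in abundance, but that theorem does not describe their shape
or their motion.

Much more is known for the gauge group U(1). Lechtenfeld and Zhilin~\cite{LZ} gave a
complete basis of inhomogeneous solutions and pointed out that the non-Abelian problem
couples infinitely many modes. Bateman's construction attaches a null Maxwell field to any
holomorphic function of two variables~\cite{KBPI}, and Bode~\cite{Bode} proved that the
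field lines of these solutions realize every link type for all time.

Null Yang--Mills fields and their relation to shear-free congruences were studied by
Tafel~\cite{Tafel}. Nastase and Sonnenschein~\cite{NS} looked for non-Abelian knots and
for a non-Abelian Bateman construction. They embedded the Maxwell knots and found
non-Abelian waves of infinite energy. Closest to the present paper is the work of Grant,
Grassi, Kim and Minwalla~\cite{GGKM} on $\frac1{16}$-BPS configurations on $\R\times S^3$,
whose equations without scalars are the ones we solve. Working perturbatively, they found
that a holomorphic solution of the free theory must satisfy infinitely many constraints in
order to survive the interaction. We solve the full nonlinear form of these constraints.
To our knowledge, this gives the first irreducible null Yang--Mills fields of finite energy
which depend on free functions.

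To state the results, view $S^3$ as the boundary of the unit ball $\Ball\subset\C^2$ and
put $\Omega=\diff z_1\wedge\diff z_2$. A function on $S^3$ will be called
\emph{holomorphic} if it extends holomorphically to a neighborhood of $\overline\Ball$.
A \emph{null pair} consists of a smooth $su(N)$ connection $A$ and a smooth
$sl(N,\C)$-valued function $\Phi$ on $S^3$ such that
\begin{equation}\label{pair}
F:=\diff A+A\wedge A=\Phi\,\Omega-\Phi^\dagger\,\bar\Omega
\qquad\text{and}\qquad D(\Phi\,\Omega)=0\ ,
\end{equation}
where $D$ is the covariant exterior derivative. Each null pair defines a Yang--Mills field
on dS$_4$ of finite energy and zero action (Section~3). Its basic gauge invariants are
$Q_i=\frac1{i+1}\tr\Phi^{i+1}$ for $i=1,\dots,N{-}1$, and we abbreviate $Q=Q_1$.
We prove three statements.

\begin{itemize}
\item[\bf(A)]
\emph{Let $N\ge2$, and let $r_1,\dots,r_{N-1}$ be holomorphic, with $r_i$ vanishing to
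order at least $2i$ at the origin. If $\ve>0$ and the norms \eqref{norm} of the $r_i$ are
small enough, there is an irreducible null pair with $Q_i=\ve^{i+1}(r_i+k_i)$, where $k_i$
is a polynomial of degree less than~$2i$. It is given by a convergent power series in
$(\ve,r)$. For suitable $r$ its holonomy group is all of {\rm SU($N$)}.}

\item[\bf(B)]
\emph{Let $N=2$. For every holomorphic $q\not\equiv0$ and every sufficiently small
$\eta>0$ there is a null pair with $Q=\eta\,q$ whose field strength generates $su(2)$ at
every point. Conversely, every null pair with $Q\equiv0$ is flat.}

\item[\bf(C)]
\emph{For every link type and every $E>0$ there is an {\rm SU(2)} solution on {\rm dS$_4$},
non-Abelian at every point, with conformal energy $E$ and zero action, which at all times
has a set of closed gauge-invariant magnetic lines of that link type.}
\end{itemize}

The solutions in (B) are inhomogeneous whenever $q$ is not constant. They arise by
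deforming a nilpotent $\Phi$ rather than an Abelian one. The idea of starting from a
principal nilpotent element and using the invariants as coordinates is borrowed from
Hitchin's work on Higgs bundles~\cite{Hitchin}.

\section{Description of de Sitter space and its Hopf congruence}

\noindent
In global coordinates the metric of dS$_4$ with radius $R$ is
\begin{equation}
\diff s^2=\frac{R^2}{\cos^2t}\,\bigl(-\diff t^2+\theta^2+|\omega|^2\bigr)\ ,\qquad
|t|<\tfrac\pi2\ ,\qquad \frac1{\cos t}=\cosh\tau\ ,
\end{equation}
where $R\tau$ is the de Sitter time and
\begin{equation}
\theta=-\im(\bar z_1\diff z_1+\bar z_2\diff z_2)\ ,\qquad
\omega=z_1\diff z_2-z_2\diff z_1
\end{equation}
are a real and a complex one-form on $S^3$. With $\vol$ the volume form of $S^3$, of total
volume $2\pi^2$,
\begin{equation}\label{forms}
\diff\theta=\im\,\omega\wedge\bar\omega\ ,\quad
\diff\omega=2\Omega\ ,\quad \Omega=\im\,\theta\wedge\omega\ ,\quad
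*\Omega=\omega\ ,\quad
\bar\omega\wedge\Omega=\omega\wedge\bar\Omega=2\,\vol\ .
\end{equation}
The frame dual to $(\omega,\bar\omega,\im\theta)$ consists of
\begin{equation}
L=\bar z_1\partial_2-\bar z_2\partial_1\ ,\qquad
\Lb=z_1\bar\partial_2-z_2\bar\partial_1\ ,\qquad
L_0=z\cdot\partial-\bar z\cdot\bar\partial\ ,
\end{equation}
which satisfy $[L,\Lb]=L_0$, $[L_0,L]=-2L$ and $[L_0,\Lb]=2\Lb$.

We write $\langle f,g\rangle$ for the mean of $\tr f^\dagger g$ over $S^3$ and
$\|\cdot\|_2$ for the associated norm. Functions decompose into the spaces $\Hcal^{m,n}$ of
harmonic polynomials of bidegree $(m,n)$ in $(z,\bar z)$. On $\Hcal^{m,n}$ one has
\begin{equation}\label{ladder}
L_0=m-n\ ,\qquad \|\Lb u\|_2^2=n(m{+}1)\,\|u\|_2^2\ ,
\end{equation}
and $\Lb:\Hcal^{m,n}\to\Hcal^{m+1,n-1}$ is bijective for $n\ge1$. Let $\Pi$ and $\bar\Pi$
be the orthogonal projections onto $\bigoplus_m\Hcal^{m,0}$ and $\bigoplus_n\Hcal^{0,n}$,
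and let $\Pi_{\ge d}$ project onto $\bigoplus_{m\ge d}\Hcal^{m,0}$. Let $K$ invert the
above bijections and vanish on all $\Hcal^{0,n}$. Then
\begin{equation}\label{K}
\|Ku\|_2\le\|u\|_2\ ,\qquad \Lb K=1-\bar\Pi\ ,\qquad \bar\Pi\Lb=0\ .
\end{equation}

The Hopf (or Robinson) congruence consists of the light rays $t\mapsto(t,e^{\im t}z)$.
They are the fibers of the map $\varpi(t,z)=e^{-\im t}z$ from $\R\times S^3$ to $S^3$,
for which
\begin{equation}\label{pull}
\varpi^*\theta=\theta-\diff t\ ,\qquad \varpi^*\omega=e^{-2\im t}\omega\ .
\end{equation}

\section{Reduction of Yang--Mills to first-order equations on $S^3$}

\noindent
Given a null pair, put $\Acal=\varpi^*A$. By \eqref{pull} its field strength is
\begin{equation}\label{field}
\Fcal=\Fcal^+-(\Fcal^+)^\dagger\ ,\qquad
\Fcal^+=\im\,\Phi_t\,(\theta-\diff t)\wedge\omega\ ,\qquad
\Phi_t(z)=e^{-2\im t}\,\Phi(e^{-\im t}z)\ .
\end{equation}
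The one-forms $\theta-\diff t$ and $\omega$ are null and mutually orthogonal. Hence
$\Fcal^+$ is an eigenform of the Lorentzian Hodge star, with eigenvalue $\pm\im$, and so
is its adjoint. The second equation in \eqref{pair} says that $\Fcal^+$ is covariantly
closed. Therefore $*\Fcal$ is covariantly closed, and $\Acal$ solves the Yang--Mills
equations on the whole cylinder. By conformal invariance it solves them on dS$_4$.
The map of~\cite{LZ} also turns it into a finite-energy solution on Minkowski space.

In the cylinder metric the electric and magnetic one-forms are
\begin{equation}\label{EB}
{\cal E}=-\im\,(\Phi_t\,\omega+\Phi_t^\dagger\,\bar\omega)\ ,\qquad
{\cal B}=\Phi_t\,\omega-\Phi_t^\dagger\,\bar\omega\ .
\end{equation}
In an orthonormal de Sitter frame their components are divided by $R^2\cosh^2\tau$. With
the normalization of~\cite{ILP}, the densities $-\frac14\tr{\cal E}_a{\cal E}_a$ and
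$-\frac14\tr{\cal B}_a{\cal B}_a$ both equal $\tr\Phi_t^\dagger\Phi_t$. The conformal
energy, the de Sitter energy and the action are thus
\begin{equation}\label{energy}
E=2\int_{S^3}\tr(\Phi^\dagger\Phi)\,\vol\ ,\qquad
E_{\rm dS}=\frac{E}{R\cosh\tau}\ ,\qquad S=0\ .
\end{equation}

Write $a=A(L)$, so that $A(\Lb)=-a^\dagger$. Then
\begin{equation}\label{CR}
D(\Phi\,\Omega)=2\,\bigl(\Lb\Phi-[a^\dagger,\Phi]\bigr)\,\vol\ ,
\end{equation}
and so $\Lb Q_i=0$ for every null pair. For U(1) the commutator is absent and any
holomorphic $\Phi$ is allowed, which is Bateman's construction. For SU($N$), \eqref{K}
imposes the infinitely many constraints $\bar\Pi[a^\dagger,\Phi]=0$.

The system \eqref{pair} is covariant under the holomorphic automorphisms $\gamma$
of~$\Ball$. If $\gamma^*\Omega=j_\gamma\Omega$, they act by
\begin{equation}\label{aut}
A\mapsto\gamma^*A\ ,\qquad \Phi\mapsto j_\gamma\,\Phi\circ\gamma\ ,\qquad
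Q\mapsto\gamma^\sharp Q:=j_\gamma^2\,Q\circ\gamma\ .
\end{equation}
We shall use the standard automorphisms $\gamma_p$, which depend smoothly on $p\in\Ball$
and have
\begin{equation}\label{gp}
\gamma_0={\rm id}\ ,\qquad\gamma_p(0)=p\ ,\qquad
j_{\gamma_p}(z)=\frac{(1-|p|^2)^{3/2}}{(1+p^\dagger z)^3}\ .
\end{equation}

\section{Null SU($N$) configurations with free holomorphic functions}

\noindent
This section proves (A). We first solve \eqref{pair} up to the constraints. We then solve
part of the constraints by the implicit function theorem, and show that the rest hold
identically.

\paragraph{Function spaces.}
Fix any $\rho>1$. For $f=\sum f_{m,n}$ with $f_{m,n}\in\Hcal^{m,n}$, set
\begin{equation}\label{norm}
\|f\|=\sum_{m,n}w(m{-}n)\,\rho^{m+n}\sqrt{m{+}n{+}1}\;\|f_{m,n}\|_2\ .
\end{equation}
The weights $w(k)=1+|k|$, $w(k)=1+\max(0,-k)$ and $w(k)=1$ define Banach spaces
$X\subset Y\subset W$ of real-analytic functions, continuously embedded in every $C^k$.
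We use the same letters for matrices, and for forms with such frame coefficients.
The spaces $X$ and $W$ are invariant under~$\dagger$. The norm of $Y$ agrees with that of
$W$ on holomorphic functions, and with that of $X$ on antiholomorphic ones. This asymmetry
will prevent a loss of derivatives. The $r_i$ are measured in~$W$.

Multiplication is continuous in all three spaces, by the usual argument for Fourier
algebras~\cite{Eymard}. Indeed, $f\in\Hcal^{m,n}$ is a matrix coefficient
$(v,\pi_\ell(\cdot)e)$ of SU(2)$\,\cong S^3$ in dimension $\ell+1=m+n+1$, with $e$ a unit
vector of weight $m-n$ and $|v|=\sqrt{\ell+1}\,\|f\|_2$. A product of two such functions
splits under the Clebsch--Gordan projections $P_\kappa$, $\kappa\le\ell+\ell'$, into terms
of pure bidegree. Their $L_0$ eigenvalue is the sum of those of the factors, and
\[
\sum_\kappa|P_\kappa(v\otimes v')|\,|P_\kappa(e\otimes e')|\le|v|\,|v'|
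\]
by the Cauchy--Schwarz inequality. It remains to note that $w(k+k')\le w(k)w(k')$.

By \eqref{K}, $K$ is bounded on $Y$. Let $G=\diff^*\Delta^{-1}$ be the Green operator from
two-forms to coexact one-forms. Forms whose coefficients have total degree $m+n=\ell$ are
preserved by $\diff$ and~$*$. On them $\Delta=\nabla^*\nabla+2\ge c(\ell+1)^2$ with $c>0$,
because $\nabla$ differs from differentiation of the coefficients by a bounded operator.
So $G$ has $L^2$ norm $O((\ell+1)^{-1})$ there. Since $G$ commutes with the Hopf rotation,
it changes $m-n$ by a bounded amount. Hence $G:W\to X$ is bounded. For holomorphic
$\varphi$, the form $\varphi\,\omega$ is coclosed and
$\diff(\varphi\,\omega)=(L_0{+}2)\varphi\;\Omega$. Thus
\begin{equation}\label{Ghol}
G(\varphi\,\Omega)=(L_0{+}2)^{-1}\varphi\;\omega\ .
\end{equation}

\paragraph{The nilpotent seed.}
Regard $z$ as a column and let $z'=Lz=(-\bar z_2,\bar z_1)^T$, so that $\Lb z'=-z$. Define
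\begin{equation}\label{frame}
e_+=z\,z'^\dagger=\begin{pmatrix}-z_1z_2&z_1^2\\-z_2^2&z_1z_2\end{pmatrix},\qquad
e_-=e_+^\dagger\ ,\qquad e_0=[e_+,e_-]\ .
\end{equation}
At each point this is an $sl(2)$ triple, and the entries of $e_0$ lie in $\Hcal^{1,1}$.
For $N>2$ the same symbols denote its image in the $N$-dimensional irreducible unitary
representation. Any polynomial $e$ in these three matrices obeys
\begin{equation}\label{de}
Le=[e_-,e]\ ,\qquad \Lb e=-[e_+,e]\ ,\qquad L_0e=[e_0,e]\ .
\end{equation}

We need to understand $J=[e_+,\cdot\,]$ on holomorphic $sl(N,\C)$-valued functions, where
its adjoint is $J^*=\Pi[e_-,\cdot\,]$. The matrices
$f_{ik}=({\rm ad}\,e_-)^k(e_+^i)$ with $1\le i<N$ and $0\le k\le2i$ form a pointwise
orthogonal basis with constant norms, and $[e_+,f_{ik}]=k(2i{-}k{+}1)f_{i,k-1}$.
By \eqref{de}, $g=\sum u_{ik}f_{ik}$ satisfies $\Lb g=0$ exactly when
$\Lb u_{ik}=(k{+}1)(2i{-}k)u_{i,k+1}$ for all $i,k$. So $g$ is a sum of terms
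\begin{equation}
\Gamma_i(u)=\sum_{k=0}^{2i}c_{ik}\,(\Lb^ku)\,f_{ik}\quad\text{with}\quad\Lb^{2i+1}u=0\ ,
\qquad\text{and}\qquad J\,\Gamma_i(u)=\Gamma_i(\Lb u)\ ,
\end{equation}
where the $c_{ik}$ are positive constants. The holomorphic polynomials therefore split into
orthogonal blocks
\[
\Pcal_i^{m,n}=\Gamma_i(\Hcal^{m,n})\ ,\qquad m\ge0\ ,\quad 0\le n\le2i\ ,
\]
which are homogeneous of degree $m-n+2i$. For $u\in\Hcal^{m,n}$, \eqref{ladder} gives
$\|u\|_2\le\|\Lb u\|_2\le\dots\le\|\Lb^nu\|_2$. Hence $\|\Gamma_i(u)\|_2$ is comparable to
$\|\Lb^nu\|_2$, uniformly in $m$. Also, $e_-^i$ is a nonzero multiple of $f_{i,2i}$. We
conclude:
\begin{itemize}
\item[(i)] For $n\ge1$, $J$ maps $\Pcal_i^{m,n}$ bijectively onto $\Pcal_i^{m+1,n-1}$. Its
kernel consists of the blocks with $n=0$, that is, of the sums $\sum h_ie_+^i$ with
holomorphic scalars $h_i$.
\item[(ii)] The map $g\mapsto\tr(e_+^ig)$ sends $\Pcal_i^{m,2i}$ bijectively onto
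$\Hcal^{m+2i,0}$ and annihilates all other blocks.
\end{itemize}
All these bijections and their inverses have $L^2$ norms bounded independently of $m$.

\paragraph{Solution up to the constraints.}
Put $A=\ve\hat A$, $\Phi=\ve\Psi$ and $\hat a=\hat A(L)$. For holomorphic $\varphi\in W$
close to $e_+$, consider
\begin{equation}\label{fix}
\hat A=G\bigl(\Psi\,\Omega-\Psi^\dagger\bar\Omega-\ve\,\hat A\wedge\hat A\bigr)\ ,\qquad
\Psi=\varphi+\ve\,K[\hat a^\dagger,\Psi]\ .
\end{equation}
These are continuous real-polynomial equations for $(\hat A,\Psi)\in X\times Y$, and at
$\ve=0$ they are linear and triangular. The analytic implicit function theorem gives a
locally unique solution, real-analytic in $(\ve,\varphi)$. By \eqref{K} it satisfies
\begin{equation}\label{nu}
\Lb\Psi-\ve[\hat a^\dagger,\Psi]=\ve\,\nu^\dagger\ ,\qquad
\nu:=\Pi[\hat a,\Psi^\dagger]\ .
\end{equation}
Since $\nu^\dagger=-\bar\Pi[\hat a^\dagger,\Psi]$ is antiholomorphic and lies in $Y$, the
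function $\nu(\ve,\varphi)$ is analytic with values in~$X$. By \eqref{Ghol},
$\nu(0,\varphi)=\Pi[(L_0{+}2)^{-1}\varphi,\varphi^\dagger]$. In particular
$\nu(0,e_+)=\frac14\Pi e_0=0$, and the $\varphi$-derivative at this point is
\begin{equation}\label{Lambda}
\Lambda\psi=-J^*(L_0{+}2)^{-1}\psi+\tfrac14\,\Pi[e_+,\psi^\dagger]\ .
\end{equation}

\paragraph{Solving part of the constraints.}
Let $\mathfrak h$ be the constant traceless Hermitian matrices. Let $\cal T$ be the sum of
the blocks with $n=2i$, and let $\Zcal_+$ be the sum of the blocks with $n\ge1$ and
positive degree. Define the real Banach spaces
\begin{equation}
{\cal V}={\cal T}\oplus J\mathfrak h\oplus J\Zcal_+\quad\text{(closure in $W$)}\ ,\qquad
\Zcal=\mathfrak h\oplus\Zcal_+\quad\text{(closure in $X$)}\ .
\end{equation}
Let $P$ be the real-orthogonal projection of holomorphic functions onto $\Zcal$. It
preserves degrees and so is bounded. We take $\varphi=e_++\psi$ with $\psi\in\cal V$ and
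impose
\begin{equation}\label{bif}
\Pi_{\ge2i}\,\tfrac1{i+1}\tr\Psi^{i+1}=r_i\quad(1\le i<N)\ ,\qquad P\nu=0\ .
\end{equation}
These equations hold at $(\ve,r,\psi)=0$, with $\psi$-derivative
$\psi\mapsto\bigl(\tr(e_+^i\psi),\,P\Lambda\psi\bigr)$.

This derivative is an isomorphism. By (ii), its first component maps $\cal T$
isomorphically onto the space of all $r=(r_i)$ and vanishes on
$J\mathfrak h\oplus J\Zcal_+$. It thus suffices to examine $\Lambda$ on the last two
summands.

Elements of $J\Zcal_+$ have degree at least three, so the last term of \eqref{Lambda}
vanishes on them. By (i), $J^*$ maps $J\Zcal_+$ onto $\Zcal_+$ block by block, with uniform
bounds in both directions. The factor $(L_0{+}2)^{-1}$ accounts exactly for the difference
between the norms of $W$ and $X$. Hence $\Lambda:J\Zcal_+\to\Zcal_+$ is an isomorphism.

For $c\in\mathfrak h$, the matrix $J^*Jc$ is constant, and
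\[
\Lambda Jc=-\tfrac14\bigl(J^*Jc+(J^*Jc)^\dagger\bigr)\in\mathfrak h\ ,\qquad
\langle c,\Lambda Jc\rangle=-\tfrac12\|Jc\|_2^2\ .
\]
The constants are the blocks $\Pcal_i^{0,2i}$, so $J$ is injective on them by (i). Hence
$\Lambda:J\mathfrak h\to\mathfrak h$ is bijective as well.

Consequently \eqref{bif} has a unique small solution $\psi(\ve,r)$. It is real-analytic
near $(\ve,r)=0$, and $\psi=O(|\ve|+\|r\|)$.

\paragraph{The remaining constraints.}
Let $\ve\ne0$ and put $\delta=|\ve|+\|r\|$. Below, $C$ denotes constants independent of
$(\ve,r)$. From $P\nu=0$ and (i),
\begin{equation}
\nu=c+\sum_ih_i\,e_+^i\qquad\text{with constant }c\in su(N)\text{ and holomorphic }h_i\ .
\end{equation}
Multiply \eqref{nu} by $\Psi^i$ and take the trace. The left side becomes
$\frac1{i+1}\Lb\tr\Psi^{i+1}$, so $\bar\Pi\tr(\Psi^i\nu^\dagger)=0$ by \eqref{K}. On the
other hand, $\tr(e_+^ic)$ lies in $\Hcal^{2i,0}$, and therefore
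$\bar\Pi\tr(e_+^i\nu^\dagger)=\tr(e_+^ie_-^i)\,\bar h_i$ with a positive constant
coefficient. Since $\Psi=e_++O(\delta)$ uniformly on $S^3$, subtraction gives
\begin{equation}\label{hbound}
\|h_i\|_2\le C\delta\,\|\nu\|_2\ .
\end{equation}

The first equation in \eqref{fix} says that $F-\Phi\Omega+\Phi^\dagger\bar\Omega$ has no
exact part. It thus equals $*\diff\sigma$ for an $su(N)$-valued function $\sigma$ of mean
zero. The Bianchi identity, \eqref{CR} and \eqref{nu} yield
\begin{equation}\label{bianchi}
D*\diff\sigma=2\ve^2(\nu-\nu^\dagger)\,\vol\ .
\end{equation}
Pair this with $\sigma$. Using $A=O(\ve)$ and the Poincar\'e inequality, we get
$\|\diff\sigma\|_2\le C\ve^2\|\nu\|_2$. Next integrate \eqref{bianchi} over $S^3$. On the
left only the commutator with $A$ survives, while $\nu-\nu^\dagger$ has mean $2c$. Hence
$|c|\le C|\ve|\,\|\nu\|_2$. Together with \eqref{hbound} this gives
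$\|\nu\|_2\le C\delta\|\nu\|_2$.

For small $\delta$ we conclude that $\nu=0$ and then $\sigma=0$. So $(A,\Phi)$ is a null
pair. Its invariants are holomorphic, and \eqref{bif} gives $Q_i=\ve^{i+1}(r_i+k_i)$ with
$\deg k_i<2i$. In particular, at fixed $\ve$, different $r$ give gauge-inequivalent
solutions.

\paragraph{Holonomy.}
At each point the curvature components $\Phi$ and $\Phi^\dagger$, divided by $\ve$, are
close to $e_+$ and $e_-$. Acting irreducibly on $\C^N$ is an open condition, so the
holonomy algebra $\mathfrak k\subset su(N)$ is irreducible. If its rank is less than $N-1$,
the $Q_i$ satisfy a nontrivial polynomial relation, because every $\Phi(z)$ is conjugate
into $\mathfrak k\otimes\C$. Now take $r_i$ to be a small nonzero multiple of
$z_1^{2i}\exp(z_1^i)$. These functions are algebraically independent over the rational
functions, so the $r_i+k_i$ are algebraically independent over $\C$. Then $\mathfrak k$ has
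full rank. A subalgebra of full rank in $su(N)$ has the form
$s(u(N_1)\oplus\dots\oplus u(N_l))$, and irreducibility forces $\mathfrak k=su(N)$. This
completes the proof of (A).

\section{SU(2) configurations with a prescribed invariant}

\noindent
We now prove (B). For $N=2$ there is a single function $r$, and $Q=\ve^2(r+k)$ with an
affine function $k$ that we do not yet control. Since $\Lb e_-=-e_0$, equation \eqref{fix}
gives $\Psi=e_++\psi+\frac\ve4e_-+O(\delta^2)$. As $\tr(e_+\psi)$ vanishes to second order
at the origin,
\begin{equation}\label{k}
k=\tfrac14\ve+O(\delta^2)\ .
\end{equation}
We shall match the three complex coefficients of $k$ by choosing $\ve$ and an automorphism
of the ball.

\paragraph{A six-parameter family.}
Write $\eta=s^3/4$. For $\xi=(\lambda,\alpha,p)\in\R_+\times(\R/2\pi\mathbb Z)\times\Ball$
put
\begin{equation}
\gamma(z)=\gamma_p(e^{\im\alpha}z)\ ,\qquad q_\xi=\gamma^\sharp q\ ,\qquad
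U=q_\xi(0)=e^{4\im\alpha}(1-|p|^2)^3\,q(p)\ .
\end{equation}
Since $U\to0$ as $|p|\to1$, the maximum $M=\max\re U>0$ is attained, and the set
\[
\Xi=\bigl\{\,\xi:\ \re U\ge M/2\ ,\quad M/4\le\lambda^3\le2M\,\bigr\}
\]
is compact. For $\xi$ near $\Xi$, the functions $q_\xi$ are holomorphic on a common ball of
radius greater than one. By Cauchy's estimates we can choose $\rho>1$ so that
$\xi\mapsto q_\xi\in W$ is smooth there. Apply Section~4 with
\begin{equation}
\ve=s\lambda\ ,\qquad r=\frac{s}{4\lambda^2}\,\Pi_{\ge2}\,q_\xi\ .
\end{equation}
Then $(\hat A,\Psi)$ is smooth in $(s,\xi)$, including at $s=0$. Accordingly, each $O(s^n)$
below is $s^n$ times a smooth function of $(s,\xi)$. By \eqref{k},
\begin{equation}\label{zeta}
Q=\eta\,(q_\xi+\zeta)\ ,\qquad\zeta\text{ affine}\ ,\qquad \zeta(0)=\lambda^3-U+O(s)\ .
\end{equation}
Transforming by $\gamma^{-1}$, we obtain null pairs $(\tilde A,\tilde\Phi)$ with
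$\tilde Q=\eta\,(q+\tilde\zeta)$, where $\gamma^\sharp\tilde\zeta=\zeta$. We must find
$\xi$ with $\zeta=0$. The maximum of $\re U$ may be degenerate, so we use a variational
argument.

\paragraph{A variational identity.}
Consider any smooth family of SU(2) null pairs, together with $\C^2$-valued functions $v$
such that $\det(v,\Phi v)$ vanishes nowhere. Define
\begin{equation}
\beta=\frac{\det(v,Dv)}{\det(v,\Phi v)}\ ,\qquad
b(f)=\int_{S^3}f\,\beta\wedge\Omega\ ,\qquad
{\rm CS}=\int_{S^3}\tr\bigl(A\wedge\diff A+\tfrac23A\wedge A\wedge A\bigr)\ .
\end{equation}
Let a dot denote a derivative along the family. By \eqref{pair},
\[
\tfrac14\dot{\rm CS}=\tfrac12\int\tr(\dot A\wedge F)=\re\int\tr(\dot A\wedge\Phi\,\Omega)\ .
\]
The last integral may be computed in the moving frame $(v,\Phi v)$. Indeed, the change of
frame adds a covariantly exact term to $\dot A$, and $D(\Phi\Omega)=0$. In this frame
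$\Phi=\left(\begin{smallmatrix}0&Q\\1&0\end{smallmatrix}\right)$. Since
$D_{\Lb}(\Phi v)=\Phi D_{\Lb}v$, the component $A(\Lb)$ equals $\beta(\Lb)\,\Phi$ plus a
multiple of the identity. Therefore
$\frac14\dot{\rm CS}=\re\int(2Q\dot\beta+\dot Q\beta)\wedge\Omega$, which means that
\begin{equation}\label{dI}
I:=\tfrac14{\rm CS}-2\re b(Q)\qquad\text{obeys}\qquad\dot I=-\re b(\dot Q)\ .
\end{equation}

For the pairs $(A,\Phi)$ we may take $v=z'$, because $e_+z'=z$. For
$(\tilde A,\tilde\Phi)$ we take $\tilde v=z'\circ\gamma^{-1}$. Then
$\beta=j_\gamma^{-1}\gamma^*\tilde\beta$, so $\tilde b(f)=b(\gamma^\sharp f)$, while CS is
unchanged. From $\Lb z'=-z$ we get $\beta(\Lb)=-\ve^{-1}(1+O(s))$, and \eqref{Ghol} gives
$A=\frac\ve4(e_+\omega-e_-\bar\omega)+O(s^2)$. Using \eqref{forms} and the mean value
property, we find for holomorphic $f$ that
\begin{equation}\label{lead}
s\,\tilde b(f)=-\frac{4\pi^2}{\lambda}\,e^{4\im\alpha}(1-|p|^2)^3f(p)+O(s)\ ,\qquad
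{\rm CS}=-2\pi^2s^2\lambda^2+O(s^3)\ .
\end{equation}

\paragraph{Choice of the parameters.}
For fixed small $s>0$, consider the function
${\cal R}(\xi)=\tilde I+\eta\re\tilde b(\tilde\zeta)$. Since $q$ does not depend on $\xi$,
identity \eqref{dI} gives
\begin{equation}\label{dR}
\partial_\xi{\cal R}=\eta\,\re\,(\partial_\xi\tilde b)(\tilde\zeta)\ ,
\end{equation}
where the derivative acts on the functional $\tilde b$ only.

Every critical point of $\cal R$ in $\Xi$ has $\zeta=0$. To see this, regard
$\zeta\mapsto s\re(\partial_\xi\tilde b)(\tilde\zeta)$ as a real-linear map from affine
functions to $\R^6$. At $s=0$ it is injective by \eqref{lead}: the $\lambda$- and
$\alpha$-components vanish only if $\tilde\zeta(p)=0$, and then the $p$-components vanish
only if $\diff\tilde\zeta(p)=0$. This forces $\zeta(0)=0$ and $\diff\zeta(0)=0$, so
$\zeta=0$. By compactness of $\Xi$, injectivity persists for small $s$.

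It remains to find a critical point. We have
${\cal R}=\frac14{\rm CS}-\eta\re\tilde b(2q+\tilde\zeta)$, so \eqref{zeta} and
\eqref{lead} give
\begin{equation}
\frac{\cal R}{\pi^2s^2}=\frac{\lambda^2}2+\frac{\re U}{\lambda}+O(s)\ .
\end{equation}
On $\Xi$ the leading term has second $\lambda$-derivative at least one. Its minimum in
$\lambda$ lies at $\lambda^3=\re U$, strictly inside the allowed interval. For small $s$
there is thus a unique interior minimum in $\lambda$, depending smoothly on $(\alpha,p)$,
with value $\frac32(\re U)^{2/3}+O(s)$. Maximize this value over the compact set
$\re U\ge M/2$. The maximum occurs where $\re U\ge M-Cs$, hence in the interior. This is a
critical point of $\cal R$, and there $\tilde Q=\eta\,q$.

For this solution $[\Phi,\Phi^\dagger]=\ve^2(e_0+O(s))$ vanishes nowhere, and by
\eqref{aut} neither does $[\tilde\Phi,\tilde\Phi^\dagger]$. By \eqref{EB} the two
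transverse magnetic components therefore generate $su(2)$ at every point. By
\eqref{energy} the energy lies between two positive multiples of $\eta^{2/3}$.

\paragraph{The case $Q\equiv0$.}
Let $(A,\Phi)$ be any SU(2) null pair with $\tr\Phi^2=0$, and let $D_0$ be the covariant
derivative along $L_0$. From $F(L_0,\Lb)=\Phi^\dagger$ and $D_{\Lb}\Phi=0$ we get
\begin{equation}\label{comm}
D_{\Lb}D_0\Phi=[\Phi,\Phi^\dagger]\ .
\end{equation}
Work on the open set where $\Phi\neq0$. There ${\rm ad}\,\Phi$ has kernel $\C\Phi$, and its
image is the trace-orthogonal complement of $\Phi$. Since $\tr(\Phi D_0\Phi)=0$, we can
write $D_0\Phi=[y,\Phi]$ locally, and $u=\tr(\Phi y)$ does not depend on the choice
of~$y$. Equation \eqref{comm} says that $D_{\Lb}y+\Phi^\dagger\in\C\Phi$. Hence
\begin{equation}
\Lb u=-\tr\Phi^\dagger\Phi=-|\Phi|^2\ .
\end{equation}
Moreover $2u^2=\tr([y,\Phi]^2)=\tr(D_0\Phi)^2=-\tr(\Phi D_0^2\Phi)$, so
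$|u|\le C|\Phi|^{1/2}$.

We integrate with a cutoff. Let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,1]$ and
$\vartheta=1$ on $[2,\infty)$, and let $\Sigma_\kappa=\{\kappa\le|\Phi|\le2\kappa\}$. For
any smooth real function $f$, testing $\Delta f$ against the truncation of $f$ at
$\pm2\kappa$ gives $\int_{|f|\le2\kappa}|\diff f|^2\le2\kappa\int|\Delta f|$. Applied to
the real components of $\Phi$, this gives $\int_{\Sigma_\kappa}|\diff\Phi|^2\le C\kappa$.
Consequently
\[
\int\vartheta\bigl(|\Phi|/\kappa\bigr)|\Phi|^2
=\int u\,\Lb\,\vartheta\bigl(|\Phi|/\kappa\bigr)
\le C\kappa^{-1/2}\int_{\Sigma_\kappa}|\diff\Phi|
\le C\,\vol(\Sigma_\kappa)^{1/2}\ .
\]
The right side tends to zero with $\kappa$. So $\Phi=0$ and $F=0$, which completes the
proof of (B).

\section{Explicit examples and knotted field lines}

\noindent
For $r=0$ the series of Section~4 can be summed. Using \eqref{de} one checks that
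\begin{equation}\label{hom}
\begin{aligned}
A&=a\,\omega-a^\dagger\bar\omega-2\im\sin^2\!\chi\;e_0\,\theta\ ,\qquad
a=(\cos\chi-1)\,e_-+\sin\chi\;e_+\ ,\\
\Phi&=2\sin2\chi\,\bigl(\cos\chi\;e_++\sin\chi\;e_-\bigr)
\end{aligned}
\end{equation}
is a null pair for every constant $\chi$, with $\diff^*A=0$. For small $\chi$ it solves
\eqref{fix} and \eqref{bif} with $\ve=4\cos^2\!\chi\sin\chi$, $r=0$ and $\psi=0$. For
$N=2$ it has $Q=2\sin^32\chi$, in agreement with \eqref{k}. This homogeneous member of the
family is known: it is Bak's rotating ellipsoid~\cite{Bak} in a different gauge (see also
the invariant solutions in~\cite{GGKM}).

If $r$ is a polynomial, so is each term of the series, and each term is found by finite
linear algebra. The reason is that $G$, $K$, the projections and the inverse of the
linearization of \eqref{bif} all preserve polynomials in $(z,\bar z)$. For instance, let
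$N=2$ and let $r$ be homogeneous of degree $n\ge5$. Then
\begin{equation}
\frac\Phi\ve=e_++\frac\ve4\,e_-+\frac1{n(n-1)}
\begin{pmatrix}-\partial_1\partial_2r&-\partial_2^2r\\
\partial_1^2r&\partial_1\partial_2r\end{pmatrix}+O(\delta^2)\ .
\end{equation}
Indeed, the third term lies in $\Pcal_1^{n-2,2}$ by SU(2) equivariance. It is annihilated
by $\Lambda$, and its trace against $e_+$ is $r$ by Euler's identity.

We turn to field lines, for $N=2$. For a unit spatial vector $x$, \eqref{EB} gives the
gauge-invariant quadratic form
\begin{equation}\label{BB}
-\tr{\cal B}(x)^2=2\,|\omega(x)|^2\,\tr\Phi_t^\dagger\Phi_t
-4\re\bigl(Q_t\,\omega(x)^2\bigr)\ ,\qquad Q_t(z)=e^{-4\im t}Q(e^{-\im t}z)\ .
\end{equation}
Its two largest eigenvalues differ by $8|Q_t|$. A spatially homogeneous solution must
therefore have constant $|Q|$. Together with $\Lb Q=0$ this implies $LQ=0$ and $L_0Q=0$.
So every nonconstant $q$ in (B) gives an inhomogeneous solution.

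Where $Q_t\neq0$, the form \eqref{BB} singles out the direction in which the color-magnetic
field is strongest. It is given by
\begin{equation}\label{lines}
\theta(x)=0\ ,\qquad Q_t\,\omega(x)^2<0\ .
\end{equation}
We call the integral curves of this direction the \emph{magnetic lines}. For an Abelian
field they are the usual field lines. They are carried rigidly by $z\mapsto e^{\im t}z$,
and for the solutions of (B) they depend only on $q$. In particular, for $q=h^2$ they
coincide exactly with the magnetic lines of the Bateman field $\Phi=h\,{\rm diag}(1,-1)$.

To prove (C) we follow Bode's argument for Maxwell fields~\cite{Bode}, which rests on two
known facts. First, every link type has a real-analytic representative in $S^3$ that is
tangent to $\ker\theta$ (a result of Rudolph, see \cite[Lemma~4.1]{Bode}). Second, every
real-analytic function on such a link extends holomorphically to a neighborhood of
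$\overline\Ball$~\cite{BS}. Let $x$ be the unit tangent of the link and let $q$ extend
$-\omega(x)^{-2}$. By \eqref{lines}, the link consists of magnetic lines of the solutions
provided by (B), whose energy can be made arbitrarily small.

To reach any larger energy, apply $\gamma_p$. This map is isotopic to the identity and
preserves $\ker\theta$. On $\ker\theta$ it multiplies $\omega$ by a real multiple of
$j_{\gamma_p}$, since $\Omega=\im\theta\wedge\omega$. So \eqref{lines} is covariant under
\eqref{aut}, and the link type is unchanged. The mean of $|j_{\gamma_p}|^2$ over $S^3$ is
$(1+\frac12|p|^2)/(1-|p|^2)$, and $\Phi$ has no zeros. Hence the energy, which is
continuous in $p$, tends to infinity as $|p|\to1$. This proves (C).

Functions $q$ that are not squares can produce patterns with no Abelian analog. For
$q=z_1^2+z_2^3$, the invariant has simple zeros along a trefoil knot, on which $\Phi$ is
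nilpotent but not zero. By \eqref{lines} the magnetic direction turns by an angle $\pi$
along a small loop around this knot. The magnetic lines therefore cannot be consistently
oriented, whereas those of a Maxwell field always can.

\bigskip

To sum up, spatial homogeneity is not needed to construct irreducible Yang--Mills fields of
finite energy and action on dS$_4$ whose motion is known exactly. There are families with
one free holomorphic function for each Casimir invariant, and for SU(2) the invariant $Q$
and the field lines can be given in advance. The gauge potentials are convergent series
rather than closed expressions, and (B) requires $\eta$ to be small. We have not determined
how far these branches extend in $\eta$, or whether they are stable.

\end{document}
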